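# A short proof of the critical-velocity theorem for the kink–defect model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gomide, Guardia and Seara proved the exponentially small formula for the critical velocity in the two-mode model of a sine-Gordon kink hitting a weak defect. We give a short, self-contained proof of all four of their main theorems, with several improvements. We show that the energy an escaping kink leaves in the defect mode is a smooth, strictly convex function on a Poincaré section. The stable manifolds are the level sets of this one function. The theorems then follow from Taylor's formula, a reflection symmetry, and the computation of one number.

## 1. Introduction

### The model

Let $U(X)=-2\operatorname{sech}^2X$ and $F(X)=-2\tanh X\operatorname{sech}X$. For small $\varepsilon>0$ put
$$
\Omega=\sqrt{1-\varepsilon^2/4},\qquad \omega=\frac{\Omega}{\sqrt\varepsilon},\qquad \lambda=\frac{\varepsilon^{3/4}}{\sqrt{2\Omega}},\qquad k=\sqrt2\,\omega=\Omega\sqrt{2/\varepsilon}.
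$$
The model couples the kink position $X$ to a fast oscillator $(b,B)$:
$$
\dot X=\frac Z8,\qquad \dot Z=-U'(X)-\lambda F'(X)b,\qquad \dot b=\omega B,\qquad \dot B=-\omega b-\lambda F(X). \tag{1}
$$
It conserves the energy
$$
H=\frac{Z^2}{16}+U(X)+\frac\omega2(b^2+B^2)+\lambda F(X)b .
$$

For $\kappa_1,\kappa_2\ge0$, let $W^s(\kappa_1,\kappa_2)$ be the union of all orbits along which
$$
X\to+\infty,\qquad Z\to4\sqrt{\kappa_1},\qquad \tfrac\omega2(b^2+B^2)\to\kappa_2\qquad\text{as }t\to+\infty .
$$
Define $W^u(\kappa_1,\kappa_2)$ in the same way, with $X\to-\infty$ as $t\to-\infty$. Both sets lie in the energy level $\kappa_1+\kappa_2$. They are the stable and unstable manifolds of the orbits at infinity denoted $\Lambda^\pm_{\kappa_1,\kappa_2}$ in [4], where also $p_h^\pm=\Lambda^\pm_{h,0}$ and $\Lambda_h^\pm=\Lambda^\pm_{0,h}$.

The *trace* of such a set consists of the points $(b,B)$ at which its orbits, followed from infinity, first meet $X=0$. We will see that all these orbits do meet $X=0$, and that $Z>0$ there.

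### The result

**Theorem.** *Fix any $h_0>0$. For all sufficiently small $\varepsilon>0$, the following hold for $0\le h\le h_0$. Implied constants depend only on $h_0$.*

**(A)** *The sets $W^u(h,0)$ and $W^s(h,0)$ are single orbits. Their traces $P_h^u,P_h^s$ satisfy*
$$
d_0:=|P_0^u-P_0^s|=\frac{2\pi\varepsilon^{3/4}}{\sqrt\Omega}e^{-k}\,(1+O(\varepsilon)),\qquad |P_h^u-P_h^s|=d_0+O(\varepsilon^{7/4}h).
$$

**(B)** *For $h>0$, the traces $\gamma_h^u,\gamma_h^s$ of $W^u(0,h),W^s(0,h)$ are strictly convex closed curves. There is a number*
$$
h_s=\tfrac12\pi^2\varepsilon e^{-2k}(1+O(\varepsilon))
$$
*such that these traces have no common point for $0\le h<h_s$, exactly one for $h=h_s$, and at least two for $h>h_s$.*

**(C)** *There is a number*
$$
h_c=2\pi^2\varepsilon e^{-2k}(1+O(\varepsilon))
$$
*such that $P_h^u\in\gamma_h^s$ if and only if $h=h_c$. For $h<h_c$, the point $P_h^u$ lies on the trace of no $W^s(\kappa_1,\kappa_2)$ with $\kappa_1+\kappa_2=h$.*

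**(D)** *There is a strictly increasing $C^2$ function $\kappa$ on $[h_c,h_0]$, with $\kappa(h_c)=0$ and $\kappa(h)\le h$, such that*
$$
W^u(h,0)\subset W^s(\kappa(h),\,h-\kappa(h)).
$$
*For $h\le\sqrt{h_c}$ we have $\kappa(h)<h$. Put $v_i=4\sqrt h$, $v_c=4\sqrt{h_c}$ and $v_f=4\sqrt{\kappa(h)}$. Then, with a constant $c_\varepsilon=1+O(\varepsilon^{3/2})$,*
$$
v_f^2=c_\varepsilon\,(v_i^2-v_c^2)\Big(1+O\big(\varepsilon^{3/2}(v_i^2-v_c^2)\big)\Big), \tag{2}
$$
*and consequently*
$$
v_f=\sqrt{2v_cc_\varepsilon}\,\sqrt{v_i-v_c}+O\big(v_c^{-1/2}(v_i-v_c)^{3/2}\big). \tag{3}
$$

### Previous work

The model is due to Fei, Kivshar and Vázquez [1]. Goodman, Holmes and Weinstein [2] studied its phase space. Goodman and Haberman [3] found the formula for $h_c$ and the square-root law by a formal Melnikov computation. Gomide, Guardia and Seara proved these predictions in [4, Theorems A–D]. Theirs is the only earlier proof I know of; see [5] for a recent account of the literature.

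The proof in [4] constructs four families of invariant manifolds by separate fixed-point arguments in complex domains. Two of these solve partial differential equations in weighted Fourier spaces. It then estimates the splitting at $h=0$, compares the families through a limit that is singular at $\kappa_1=0$, and solves three rescaled systems of intersection equations.

### What is new

The main contribution is the proof. Section 3 replaces the separate constructions and their comparison by one real function $J$, obtained from an explicit integral and Gronwall's inequality. This function is smooth across the escape threshold $\kappa_1=0$, so no singular limit occurs. Complex analysis is needed only for one orbit at energy zero (Section 4). The intersection problems reduce to finding the zeros of two monotone functions of $h$ (Section 5). No result from the references is used.

The Theorem contains Theorems A–D of [4] and improves them as follows.

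- The bound $h_0$ is arbitrary in all four parts.
- The error in (A) is $O(\varepsilon^{7/4}h)$ instead of $O(\varepsilon^{7/4}\sqrt h)$.
- In (B) the curves are convex, the contact at $h_s$ is unique, and there are two intersections for every $h>h_s$. Theorem B of [4] asserts two intersections for $h\ge\frac12\pi^2\varepsilon e^{-2k}(m+O(\varepsilon))^2$, for each fixed $m>1$. This follows by taking the threshold $m^2h_s$.
- The connection and the velocity law in (D) hold on all of $[h_c,h_0]$. In [4] they are stated for $h-h_c=O(h_c)$, a range contained in $h\le\sqrt{h_c}$.

In [4] the remainder in (3) is written $O((v_i-v_c)^{3/2})$, without displaying its dependence on $\varepsilon$. Formula (2) shows that the factor $v_c^{-1/2}$ is necessary.

**Borrowed ideas.** Correcting a formal solution by integrating its error along the flow is the device behind Sternberg's linearization theorem [6, 7]. Section 4 is a streamlined form of the complex-continuation method that goes back to Lazutkin and is used in [8] and [4]. Reading the splitting from an imaginary part on the imaginary axis follows Kruskal and Segur [9]. The shift of $b$ in Section 2 also appears in [4].

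## 2. Coordinates

Throughout, $\varepsilon$ is small in terms of $h_0$, and constants $C$ do not depend on $\varepsilon$. Put
$$
\mu=\frac{\lambda}{\sqrt{2\omega}}=\frac{\varepsilon}{2\Omega},\qquad \beta=\frac{2\mu}{\omega}=\frac{\varepsilon^{3/2}}{\Omega^2},\qquad V=-U+\mu^2F^2,
$$
and introduce
$$
z=x+iy=\sqrt{\omega/2}\,(B+ib)+i\mu F(X),\qquad p=Z-\beta F'(X)\,x .
$$
Then $H=Z^2/16-V+|z|^2$. Also $\dot Z=V'-2\mu F'y$ and $\dot x=-\omega y$, so (1) becomes
$$
\dot X=\frac{p+\beta F'x}{8},\qquad \dot p=V'-\beta F''x\,\dot X,\qquad \dot z=i\omega z+i\mu F'\dot X. \tag{4}
$$
On $X=0$ we have $z=\sqrt{\omega/2}\,(B+ib)$, and we describe traces by this coordinate.

Two involutions reverse time in (4):
$$
(X,p,x,y)\mapsto(X,-p,-x,y),\qquad\qquad (X,p,z)\mapsto(-X,p,\bar z).
$$
The second exchanges $W^s(\kappa_1,\kappa_2)$ and $W^u(\kappa_1,\kappa_2)$. So *unstable traces are the complex conjugates of stable traces*, and it suffices to study $X\ge0$.

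Write $q=e^{-X}$. Then
$$
F=-\frac{4q(1-q^2)}{(1+q^2)^2},\qquad V=\frac{8q^2}{(1+q^2)^2}+\mu^2F^2 .
$$
For $X\ge0$ we have $2q^2\le V\le3$ and $V'\le0$. The last inequality holds because $V=2S+4\mu^2S(1-S)$ increases with $S=\operatorname{sech}^2X$.

## 3. The outgoing energy is a smooth function

We construct a first integral $K$ that equals $\lim Z^2/16$ on escaping orbits. We begin with approximate first integrals.

Call a real polynomial in $x,y$ *tame* if its coefficients are smooth functions of $(q,p)\in\mathbb R^2$, and if its degree and each derivative of each coefficient on each compact set are bounded uniformly in $\varepsilon$. For example, $\dot X$, $F^{(j)}/q$ and $V^{(j)}/q^2$ are tame. If a tame function vanishes at $q=0$, its quotient by $q$ is tame. The same holds for $p$.

**Lemma 1.** *There are tame functions $G_n(p,z)$ and $R_n(q,p,z)$, $n\ge1$, with $G_1(0,z)=0$, such that along (4)*
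$$
K_n:=\frac{p^2}{16}-V+\beta\sum_{j=1}^{n-1}q^jG_j\qquad\text{satisfies}\qquad \dot K_n=\beta q^nR_n .
$$

*Proof.* By (4),
$$
\dot K_1=-\tfrac18\beta x\,(pF''\dot X+V'F').
$$
So $R_1$ is tame, and $R_1|_{q=0}=xp^2/16$.

Call a function even or odd according to its parity under $(p,x)\mapsto(-p,-x)$. Suppose $K_n$ has been constructed and is even, as $K_1$ is. Since this involution reverses time, $R_n$ is odd.

For any tame $G(p,z)$, the equations (4) give
$$
\frac{d}{dt}(q^nG)=q^nL_nG+q^{n+1}\cdot(\text{tame}),\qquad L_n=\omega(x\partial_y-y\partial_x)-\frac{np}{8}.
$$
It therefore suffices to find an even tame solution of $L_nG_n=-R_n|_{q=0}$. Write $R_n|_{q=0}=\sum r_{jl}(p)z^j\bar z^l$ and set
$$
G_n=\sum_{j,l}\frac{r_{jl}(p)}{np/8-i\omega(j-l)}\,z^j\bar z^l .
$$
For $j\ne l$ the denominator has modulus at least $\omega\ge1$. For $j=l$, oddness of $R_n$ makes $r_{jj}$ an odd function of $p$, so it is divisible by $p$. Thus the coefficients are smooth, with uniform bounds.

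For $p\ne0$ this is the only polynomial solution, so it is real. It is also even, because $L_n$ reverses parity. Finally, the formula for $R_1|_{q=0}$ gives $G_1(0,z)=0$. ∎

Fix $r=4\sqrt{h_0+3}+1$. Then $H\le h_0$ implies $|p|<r$ and $|z|<r$. Put
$$
\rho=p/q,\qquad \mathcal C_r=\{X\ge0,\ \rho\ge1,\ p\le r,\ |z|\le r\}.
$$

**Lemma 2.** *There is a $C^3$ function $K=p^2/16-V+\beta E$ on $\mathcal C_r$ with the following properties.*

1. *$E=O(pq)$, and the derivatives of $E$ of order at most $3$ in the variables $(X,\log p,x,y)$ are $O(1)$.*
2. *$K$ is conserved by (4) where $\rho\ge2$.*
3. *$K<0$ where $\rho\le2$.*

*Proof.* **Step 1: make every orbit escape.** Fix a smooth function $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Modify (4) by multiplying the right side of the $p$-equation by $\chi(\rho)$.

On $\mathcal C_{r+1}$ we have $F'=O(q)$ and $q\le p$, so
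$$
q^2/p\le q\le p\le 9\dot X. \tag{5}
$$
A modified orbit starting in $\mathcal C_r$ stays in $\mathcal C_{r+1}$ for all $t\ge0$. Indeed, $X$ increases, and $\dot\rho=\dot X>0$ when $\rho=1$. Moreover, since $V'\le0$, the quantities $p$ and $|z|$ grow at rate at most $C\mu q\dot X$, hence by at most $C\mu$ in total. By (5), such an orbit satisfies
$$
\frac{d}{dt}\,\frac1q\ge\frac19 . \tag{6}
$$

**Step 2: derivatives of the flow grow at most like a power of $1/q$.** Use the variables $Y=(X,\log p,e^{-i\omega t}z)$, which remove the term $i\omega z$. The modified vector field becomes
$$
\dot Y=\Big(\frac{p+\beta F'x}{8},\quad \chi(\rho)\,\frac{V'-\beta F''x\dot X}{p},\quad i\mu e^{-i\omega t}F'\dot X\Big).
$$
After substituting for $\dot X$, each term is one of $p$, $q$, $q^2/p$ times a function that is bounded, together with its $Y$-derivatives of each order, on $\mathcal C_{r+1}$. These bounds are uniform in $t$ and $\varepsilon$. Here we use that $\log\rho=X+\log p$ and that $\chi'$ is supported in $[1,2]$.

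By (5), the $Y$-derivatives of the field of order at most $3$ are therefore $O(\dot X)$. So the derivatives $Y_j=\partial^jY(t)/\partial Y(0)^j$ satisfy
$$
|\dot Y_1|\le C\dot X|Y_1|,\qquad |\dot Y_2|\le C\dot X\big(|Y_2|+|Y_1|^2\big),\qquad |\dot Y_3|\le C\dot X\big(|Y_3|+|Y_1||Y_2|+|Y_1|^3\big).
$$
Gronwall's inequality gives
$$
|Y_j(t)|\le Ce^{\alpha X(t)}=Cq(t)^{-\alpha},\qquad j=1,2,3,
$$
where $\alpha>0$ depends only on $h_0$.

**Step 3: integrate the error.** Fix an integer $n\ge3\alpha+3$ and define
$$
K=K_n+\beta\int_0^\infty (q^nR_n)(t)\,dt,
$$
where the integral is taken along the modified orbit of the given point.

By Step 2 and the chain rule, the integrand and its $Y(0)$-derivatives of order at most $3$ are $O(q(t)^{n-3\alpha})=O(q(t)^3)$. By (6), their integrals converge uniformly and are $O(q(0)^2)$. Since $G_1=O(p)$ and $q\le p$, property 1 follows.

Where $\rho\ge2$ the two flows agree, so $\dot K=\dot K_n-\beta q^nR_n=0$. This is property 2.

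Where $\rho\le2$, property 1 and $V\ge2q^2$ give $K\le(\frac14-2+O(\beta))q^2<0$. This is property 3. ∎

From now on, all orbits are those of the original system (4). Let $\mathcal S$ be the set of points of $\mathcal C_r$ with $H\le h_0$ and $K\ge0$.

**Lemma 3.** *The orbit of a point of $\mathcal S$ stays in $\mathcal S$, with $K$ constant, for all later times. It also does so backwards until it reaches $X=0$, which takes finite time. It has $K\le H$ and belongs to $W^s(K,H-K)$.*

*Conversely, every orbit with $H\le h_0$ and $X\to+\infty$ as $t\to+\infty$ enters $\mathcal S$.*

*Proof.* The set $\mathcal S$ is closed, and on it $\rho>2$, $p<r$ and $|z|<r$. So $K$ is conserved near each point of $\mathcal S$ with $X>0$. Hence an orbit can enter or leave $\mathcal S$ only through $X=0$.

By (6), the orbit reaches $X=0$ in finite backward time, and $q\to0$ in forward time. Then $Z-p\to0$ and $p^2/16\to K$. It follows that $Z\to4\sqrt K$ and $|z|^2\to H-K$. This proves the first part.

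For the converse, consider times so late that $q$ is small. If $\rho\le-2$, then $\dot X<0$. In the strip $|\rho|\le2$, the equations (4) give
$$
\dot X=q\Big(\frac\rho8+O(\beta)\Big),\qquad \dot\rho=\frac{\dot p}{q}+\rho\dot X=q\Big(-16+\frac{\rho^2}{8}+O(\beta+q^2)\Big).
$$
So both $\rho$ and $X+\rho$ decrease in the strip.

Suppose $\rho\le2$ at some late time. Then the orbit either stays in the strip, with $X+\rho$ decreasing, or ends up in $\rho\le-2$, with $X$ decreasing. Both cases contradict $X\to+\infty$. Hence $\rho>2$ at all late times. Then $K$ is constant and equals $\lim p^2/16\ge0$. ∎

We now restrict $K$ to the section $X=0$. For $0\le h\le h_0$ let $\Delta_h=\{z:|z|^2\le h+1\}$. Each $z\in\Delta_h$ determines a point of $\mathcal C_r$ with energy $h$, namely
$$
X=0,\qquad Z=4\sqrt{2+h-|z|^2}\ \ge4 .
$$
Define $J(h,z)=h-K$ at this point. The notation $O_{C^j}(\beta)$ means that a function and its derivatives up to order $j$, in all its real variables, are $O(\beta)$.

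**Proposition 4.** *For $0\le\kappa_2\le h\le h_0$, the trace of $W^s(h-\kappa_2,\kappa_2)$ is the level set $\{z\in\Delta_h: J(h,z)=\kappa_2\}$. Moreover*
$$
J(h,z)=|z|^2+O_{C^3}(\beta), \tag{7}
$$
*and there is a complex-valued function $a(h)=O_{C^2}(\beta)$ such that*
$$
J(h,z)=(1+O(\beta))\,|z-a(h)|^2 . \tag{8}
$$

*Proof.* A point of $\mathcal S$ with $X=0$ has $p>0$ and $p^2/16\ge2-O(\beta)$. So it has $Z>4$, and $z\in\Delta_h$, where $h$ is its energy. The description of the traces now follows from Lemma 3.

Formula (7) follows from property 1 in Lemma 2, since $V(0)=2$ and $p=Z-\beta F'(0)x$.

By (7), the Hessian of $J(h,\cdot)$ is $2I+O(\beta)$. So $J(h,\cdot)$ is strictly convex and has a unique minimum point $a(h)$, which by (7) is interior to $\Delta_h$. This point solves $\nabla_zJ=2z+O_{C^2}(\beta)=0$. The implicit function theorem gives $a=O_{C^2}(\beta)$.

We claim that the minimum value is exactly $0$. First, $J\ge0$. This follows from Lemma 3 where $K\ge0$, and it is obvious where $K<0$.

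Next let $h>0$, and consider the point
$$
X=L,\qquad z=0,\qquad p=4\sqrt{h+V(L)} .
$$
It has energy $h$ and $K=h+O(e^{-L})$, so it lies in $\mathcal S$ for large $L$. Following its orbit back to $X=0$ gives a point of $\Delta_h$ where $J=O(e^{-L})$. Letting $L\to\infty$ shows that $J(h,a(h))=0$. By continuity this also holds at $h=0$.

Taylor's formula at $a(h)$ now gives (8). ∎

The error in (8) is relative, so (8) remains accurate at exponentially small distances from $a(h)$. This is why only one exponentially small quantity has to be computed.

## 4. One exponentially small number

**Proposition 5.** $\quad d:=\operatorname{Im}a(0)=\pi\sqrt{\varepsilon/2}\;e^{-k}\,(1+O(\varepsilon)).$

*Proof.* Note that $k\mu=\sqrt{\varepsilon/2}$. On $H=0$, $Z>0$, take $s=\sinh X$ as the independent variable. Then $F=f(s):=-2s/(1+s^2)$ and $Z=4\sqrt{V-|z|^2}$. This gives $\dot s=\sqrt{(1+w)/2}$, where
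$$
w=\frac{2\mu^2s^2}{1+s^2}-\frac12(1+s^2)\,zz^*,\qquad z^*(s):=\overline{z(\bar s)} .
$$
So (4) reduces to the single equation
$$
z'=ik\eta z+i\mu f',\qquad \eta=(1+w)^{-1/2},\qquad f'(s)=\frac{2(s^2-1)}{(1+s^2)^2}. \tag{9}
$$
Conversely, a solution of (9) for real $s$ with $|w|\le\frac12$ gives an orbit of (4). The equation for $Z$ is recovered by differentiating $H=0$.

**Step 1: solve (9) in a sector.** Let $\xi_0=1-1/k$ and
$$
D=\{s\in\mathbb C:\ |\operatorname{Im}s|\le\operatorname{Re}s+\xi_0\}.
$$
On $D$ both $|s+i|$ and $|s-i|$ are at least $1/(\sqrt2k)$, and one of them is at least $1$. Hence $|1+s^2|\ge1/(\sqrt2k)$.

We work in the Banach space of functions continuous on $D$ and holomorphic inside, with finite norm $\|g\|=\sup_D|(1+s^2)g(s)|$. Then
$$
\sup_D|g|\le\sqrt2k\|g\|,\qquad \|g^*\|=\|g\|,\qquad \|f'\|=O(k).
$$
The operator
$$
(Tg)(s)=-(1-i)\int_0^\infty e^{-(1+i)k\tau}\,g\big(s+(1-i)\tau\big)\,d\tau
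$$
satisfies $(Tg)'=ik\,Tg+g$. For $s\in D$, the point $\tilde s=s+(1-i)\tau$ lies in $D$, and
$$
|s\pm i|\le|\tilde s\pm i|+\sqrt2\,\tau\le(1+2k\tau)|\tilde s\pm i| .
$$
Therefore
$$
\|T\|\le\sqrt2\int_0^\infty e^{-k\tau}(1+2k\tau)^2\,d\tau=O(1/k).
$$

Put $z_0=T(i\mu f')$, so that $\|z_0\|\le C_0\mu$ for an absolute constant $C_0$. On the ball $\|z\|\le2C_0\mu$ we have $\sup_D|w|=O(k\mu^2)$, and $z\mapsto w$ has Lipschitz constant $O(k\mu)$ into the supremum norm. So the map $z\mapsto(\eta-1)z$, which vanishes at $0$, has Lipschitz constant $O(k\mu^2)=O(\varepsilon^{3/2})$ in the norm $\|\cdot\|$.

Hence $z\mapsto z_0+ikT((\eta-1)z)$ is a contraction of this ball. Its fixed point solves (9) and satisfies
$$
\|z\|=O(\mu),\qquad \sup_D|z-z_0|=O(k\cdot k\mu^2\cdot\mu)=O(\varepsilon\mu). \tag{10}
$$
For real $s\ge0$ it gives an orbit in $W^s(0,0)$. By Proposition 4, $z(0)=a(0)$.

**Step 2: follow the imaginary part along the imaginary axis.** For $|\xi|\le\xi_0$ put $u(\xi)=z(-i\xi)$ and $m=\operatorname{Im}u$, so that $m(0)=d$. By (9), $u'=k\eta u+\mu f'(-i\xi)$. The last term is real, so
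$$
m'-km=k\operatorname{Re}(\eta-1)\,m+k\operatorname{Im}\eta\,\operatorname{Re}u .
$$
Here $\eta-1=O(k\mu^2)$ and $u=O(k\mu)$. Since $z^*(-i\xi)=\overline{u(-\xi)}$, the first bound in (10) also gives
$$
|\operatorname{Im}\eta|\le C|\operatorname{Im}w|\le C(1-\xi^2)\,\big|\operatorname{Im}\big(u(\xi)\overline{u(-\xi)}\big)\big|\le C\mu\big(|m(\xi)|+|m(-\xi)|\big).
$$
As $k^2\mu^2=\varepsilon/2$, we obtain
$$
|m'(\xi)-km(\xi)|\le C\varepsilon\big(|m(\xi)|+|m(-\xi)|\big).
$$

Let $A=e^{-k\xi_0}m(\xi_0)$ and $M=\max_{|\xi|\le\xi_0}e^{-k|\xi|}|m(\xi)|$. Integrate the derivative of $e^{-k\xi}m(\xi)$ from $\xi$ to $\xi_0$. Since $|\xi|-\xi$ is nonincreasing, this gives
$$
|e^{-k\xi}m(\xi)-A|\le C\varepsilon M\,e^{k(|\xi|-\xi)} .
$$
Multiplying by $e^{k(\xi-|\xi|)}\le1$ shows that $M\le|A|+C\varepsilon M$, so $M\le2|A|$. Taking $\xi=0$ then yields
$$
d=A\,(1+O(\varepsilon)).
$$

**Step 3: evaluate $A$.** The function $z_0$ solves (9) with $\eta$ replaced by $1$. So $m_0(\xi)=\operatorname{Im}z_0(-i\xi)$ satisfies $m_0'=km_0$ exactly. By (10) and $e^{-k\xi_0}=e^{1-k}$,
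$$
A=m_0(0)+O(\varepsilon\mu e^{-k}).
$$
Rotating the ray of integration to the real axis gives $z_0(0)=-i\mu\int_0^\infty e^{-iks}f'(s)\,ds$. Therefore
$$
m_0(0)=-\mu\int_0^\infty\cos(ks)f'(s)\,ds=2k\mu\int_0^\infty\frac{s\sin ks}{1+s^2}\,ds=\pi k\mu\,e^{-k}.
$$
Since $k\mu=\sqrt{\varepsilon/2}$, the proposition follows. ∎

## 5. Proof of the Theorem

By Propositions 4 and 5,
$$
\operatorname{Im}a(h)=d+O(\beta h),\qquad d^2=\tfrac12\pi^2\varepsilon e^{-2k}(1+O(\varepsilon)),\qquad \beta=O(\varepsilon^{3/2}). \tag{11}
$$

**(A)** By (8), the trace of $W^s(h,0)$ is the single point $a(h)$. The trace of $W^u(h,0)$ is therefore $\overline{a(h)}$. In the coordinates $(b,B)$,
$$
|P_h^u-P_h^s|=2\sqrt{2/\omega}\;|\operatorname{Im}a(h)| .
$$
Both formulas in (A) follow from Proposition 5 and (11).

**(B)** For $h>0$, by (7) and (8), the level set $\gamma_h^s=\{J(h,\cdot)=h\}$ is a strictly convex closed curve inside $\Delta_h$. It bounds the set $\{J(h,\cdot)\le h\}$, and $\gamma_h^u$ is its mirror image in the real axis.

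Let $j(h)$ be the minimum of $J(h,\cdot)$ on $\mathbb R\cap\Delta_h$. By (7), this minimum is attained in $[-1,1]$, and $j$ has Lipschitz constant $O(\beta)$. By (8), $j(0)=(1+O(\beta))d^2$. So $h-j(h)$ is strictly increasing and has exactly one zero,
$$
h_s=(1+O(\beta))\,d^2 .
$$

If $h>h_s$, then $j(h)<h$. So $\gamma_h^s$ meets the real axis at two points, and both lie on $\gamma_h^u$.

If $h\le h_s$, then $\gamma_h^s$ cannot have points strictly on both sides of the real axis. Otherwise, by strict convexity, the segment joining them would contain a real point with $J<h$. So the common points of $\gamma_h^s$ and its mirror image are exactly its real points. There are none if $h<h_s$, and there is exactly one if $h=h_s$.

**(C)** For $0\le h\le h_0$ define
$$
\kappa(h)=h-J\big(h,\overline{a(h)}\big).
$$
By Proposition 4, for $0\le\kappa_1\le h$ the point $P_h^u$ lies on the trace of $W^s(\kappa_1,h-\kappa_1)$ if and only if $\kappa_1=\kappa(h)$. By (7), (8) and $a=O_{C^2}(\beta)$,
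$$
\kappa(h)=h+O_{C^2}(\beta),\qquad h-\kappa(h)=4\,(1+O(\beta))\,(\operatorname{Im}a(h))^2 . \tag{12}
$$
Thus $\kappa'=1+O(\beta)$ and $\kappa(0)=-4(1+O(\beta))d^2$. So $\kappa$ is strictly increasing and has exactly one zero,
$$
h_c=4\,(1+O(\beta))\,d^2 .
$$
Together with (11), this proves (C).

**(D)** For $h\ge h_c$ we have $0\le\kappa(h)\le h$. So the orbit $W^u(h,0)$ lies in $W^s(\kappa(h),h-\kappa(h))$. If $h\le\sqrt{h_c}=O(d)$, then $\operatorname{Im}a(h)=(1+O(\beta))d\ne0$ by (11), and $\kappa(h)<h$ by (12).

Put $c_\varepsilon=\kappa'(h_c)=1+O(\beta)$. Taylor's formula and (12) give
$$
\kappa(h)=c_\varepsilon(h-h_c)+O\big(\beta(h-h_c)^2\big),
$$
which is (2).

Finally, let $\delta=(v_i-v_c)/v_c$, so that $v_i^2-v_c^2=2v_c(v_i-v_c)(1+\delta/2)$. Since $v_i$ and $v_c$ are bounded, the relative error in (2) is $O(\min(1,\delta))$. Hence
$$
v_f^2=2v_cc_\varepsilon\,(v_i-v_c)\,(1+O(\delta)).
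$$
Taking square roots, and using $|\sqrt t-1|\le|t-1|$ for $t\ge0$, gives (3). ∎

## References

[1] Z. Fei, Yu. S. Kivshar, L. Vázquez, *Resonant kink-impurity interactions in the sine-Gordon model*, Phys. Rev. A 45 (1992), 6019–6030.

[2] R. H. Goodman, P. J. Holmes, M. I. Weinstein, *Interaction of sine-Gordon kinks with defects: phase space transport in a two-mode model*, Physica D 161 (2002), 21–44.

[3] R. H. Goodman, R. Haberman, *Interaction of sine-Gordon kinks with defects: the two-bounce resonance*, Physica D 195 (2004), 303–323; arXiv:nlin/0310040.

[4] O. M. L. Gomide, M. Guardia, T. M. Seara, *Critical velocity in kink-defect interaction models: rigorous results*, J. Differential Equations 269 (2020); arXiv:1811.03699. Theorem labels refer to the arXiv version.

[5] S. Moroni, R. G. Plaza, *Analysis of the sine-Gordon equation with a nonlinear δ-potential*, arXiv:2604.21185 (2026).

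[6] S. Sternberg, *On the structure of local homeomorphisms of Euclidean n-space, II*, Amer. J. Math. 80 (1958), 623–631.

[7] E. Nelson, *Topics in Dynamics I: Flows*, Princeton University Press, 1969.

[8] I. Baldomá, T. M. Seara, *Breakdown of heteroclinic orbits for some analytic unfoldings of the Hopf-zero singularity*, J. Nonlinear Sci. 16 (2006), 543–582.

[9] M. D. Kruskal, H. Segur, *Asymptotics beyond all orders in a model of crystal growth*, Stud. Appl. Math. 85 (1991), 129–181.
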